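# Approximating maximum node-disjoint paths on bounded tree-depth by plain branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis and Vasilakis proved that Maximum Node-Disjoint Paths can be $(1-\varepsilon)$-approximated in time $2^{O(2^d/\varepsilon)}n^{O(1)}$ on graphs of tree-depth $d$. We give a short elementary proof with no colour-coding, dynamic programming or derandomization. It also lowers $2^d$ to $d^3(3/2)^d$ and needs only polynomial space.

## 1. The theorem and what is new

An instance consists of an undirected $n$-vertex graph $G$ and a set of vertex pairs called *demands*. Different demands may share a vertex. A *demand path* is a path whose ends form a demand. A *packing* is a set of vertex-disjoint demand paths. For a subgraph $H$, let $\mathrm{opt}(H)$ be the largest size of a packing in $H$.

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Its *depth* is the largest number of vertices on a root-to-leaf path. The least possible depth is the *tree-depth* $\mathrm{td}(G)$.

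**Previous results.** Ene, Mnich, Pilipczuk and Risteski [2] showed that computing $\mathrm{opt}(G)$ is W[1]-hard with parameter $d=\mathrm{td}(G)$. The main theorem of Lampis and Vasilakis [3, §3.2] is that a $(1-\varepsilon)$-approximation can nevertheless be computed in time $2^{O(2^d/\varepsilon)}n^{O(1)}$. I know of no other proof and no better bound. We prove the following.

> **Theorem 1.** There is a deterministic algorithm that, given an instance and $0<\varepsilon<1$, finds a packing of size at least $(1-\varepsilon)\,\mathrm{opt}(G)$ in polynomial space and time
> $$2^{O(d^3(3/2)^d/\varepsilon)}\,n^{O(1)},\qquad d=\mathrm{td}(G).$$

Since $d^3(3/2)^d=O(2^d)$, this contains their theorem for all $d$ and $\varepsilon$.

**What is simpler.** The proof in [3] first builds an exact algorithm for packings with at most $\tau$ vertices. This requires:

1. a random colouring and an estimate of its success probability;
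2. a dynamic program over sets of colours;
3. derandomization in time $2^{O(\tau)}n^{O(1)}$, which rests on the construction of perfect hash families [1, §5.6].

It then calls this algorithm from a recursion that halves $\varepsilon$ at each level.

Our proof has none of these three ingredients and no separate exact algorithm, and $\varepsilon$ stays fixed. Once an elimination forest is known, the only subroutine is a graph search for one demand path.

The new observation is a count. Deleting a vertex from $m$ disjoint paths leaves at most $m+1$ paths. This doubles their number only when $m=1$, and a subtree holding just one path never needs to be taken apart. So the relevant growth rate is $3/2$ rather than $2$, which makes a naive search tree fast enough.

**What is borrowed.** From [3] we keep the idea of discarding the top vertex when the optimum is large. The search tree is the classical one for representative families, going back to Monien [5], except that it may delete a whole subtree in one step. Both arguments are given in full.

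The only result we quote, as does [3], is that an elimination forest of depth $d=\mathrm{td}(G)$ can be found deterministically in time $2^{O(d^2)}n^{O(1)}$ and polynomial space [6, Theorem 1.1]. It is not needed if the forest is part of the input.

## 2. Proof of Theorem 1

Fix an elimination forest $F$ of depth $d$. Let $T_u$ be the set consisting of $u$ and its descendants. We use two standard facts.

- Every connected subgraph $C$ has a *top vertex* $v\in V(C)$ with $V(C)\subseteq T_v$. Indeed, take $v$ closest to a root. An edge leaving $T_v$ ends at a proper ancestor of $v$, which is not in $C$.
- Every path of $G$ has fewer than $2^d$ vertices. This follows by induction, since deleting its top vertex leaves at most two paths, each with a deeper top vertex.

Call the sets $\{u\}$ and $T_u$, for $u\in V(G)$, *blocks*. A vertex lies in at most $d+1$ blocks, so a path meets fewer than $(d+1)2^d\le 4^d$ blocks.

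### The algorithm

Put $q=\lceil 2(3/2)^d\,d/\varepsilon\rceil$ and return $\mathrm{Pack}(G)$, defined as follows.

> **List$(H,j)$.** If $H$ has no demand path, stop. Otherwise output any demand path $P$ of $H$. Then, if $j>0$, run $\mathrm{List}(H-B,\,j-1)$ for every block $B$ that meets $P$.
>
> **Pack$(H)$.** For each component $C$ of $H$, with top vertex $v$, choose a largest packing among
> $$\mathrm{Pack}(C-v)\qquad\text{and}\qquad \{P\}\cup\mathrm{Pack}(C-v-V(P))\quad\text{for } P\in\mathrm{List}(C,q).$$
> Return the union of the chosen packings (the empty set if $H$ is empty).

The output is a packing by construction.

### Two lemmas

**Lemma 2.** *If $Z$ is a union of at most $j$ blocks and $H-Z$ has a demand path, then $\mathrm{List}(H,j)$ outputs a path that avoids $Z$.*

*Proof.* If the first path output avoids $Z$, we are done. Otherwise $j>0$ and the path meets one of the given blocks, say $B$. Apply induction on $j$ to the call $\mathrm{List}(H-B,j-1)$ and the remaining blocks. ∎

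**Lemma 3.** *The vertices of any $m$ disjoint paths in $G$ can be covered by at most $2(3/2)^d m$ blocks, none of which meets two of the paths.*

*Proof.* Each path lies in one tree of $F$. So it suffices to show that if the paths lie in a subtree $T_u$ of depth at most $h$, then $c_hm$ blocks inside $T_u$ suffice, where
$$c_h=2(3/2)^h-2=1+\tfrac32c_{h-1}.$$
If $m=0$, take no block. If $m=1$, take $T_u$. If $m\ge2$, take $\{u\}$ and delete $u$. This leaves at most $m+1\le\frac32m$ paths, each inside the subtree of a child of $u$. Cover them by induction on $h$, separately in each child subtree. In total we use at most $1+\frac32mc_{h-1}\le c_hm$ blocks. ∎

### The approximation ratio

The *height* of a subgraph is the largest number of its vertices on one root-to-leaf path of $F$. Deleting the top vertex of a connected subgraph lowers its height. Put $\alpha=1-\varepsilon/d$. We show by induction on $h$ that
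$$|\mathrm{Pack}(H)|\ge\alpha^h\,\mathrm{opt}(H)\qquad\text{whenever $H$ has height at most $h$.}$$
This suffices, because $\alpha^d\ge1-\varepsilon$.

The case $h=0$ is trivial. Both sides add over components, so assume that $H$ is connected, with top vertex $v$, and that $m=\mathrm{opt}(H)\ge1$.

**If $m\ge d/\varepsilon$,** then $\mathrm{opt}(H-v)\ge m-1\ge\alpha m$. By induction, $|\mathrm{Pack}(H-v)|\ge\alpha^hm$.

**If $m<d/\varepsilon$,** take an optimal packing. Let $Q$ be its path through $v$, or any of its paths if none uses $v$. Cover the packing by at most $q$ blocks as in Lemma 3, and let $Z$ be the union of those that miss $Q$. Then $Z$ contains the other $m-1$ paths, and $Q$ lies in $H-Z$.

By Lemma 2, $\mathrm{List}(H,q)$ outputs a path $P$ that avoids $Z$. The other $m-1$ paths therefore survive in $H-v-V(P)$, and induction gives
$$|\mathrm{Pack}(H)|\ge1+\alpha^{h-1}(m-1)\ge\alpha^hm.$$

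### Time and space

The search tree of $\mathrm{List}(C,q)$ has fewer than $N=4^{d(q+1)}$ nodes, each taking polynomial time. So Pack makes at most $N$ recursive calls per component. The graphs at recursion depth $i$ thus have at most $nN^i$ vertices in total, and at depth $d$ they are empty. The running time is
$$N^{d+1}n^{O(1)}=2^{O(d^2q)}n^{O(1)}=2^{O(d^3(3/2)^d/\varepsilon)}n^{O(1)},$$
which also covers the computation of $F$.

Each recursive step of List deletes a vertex, so its recursion depth is at most $n$. Processing its output one path at a time keeps the space polynomial. This proves Theorem 1. ∎

### Remarks

1. Lemma 3 matters only for the precise running time. With singleton blocks and $q=\lceil 2^dd/\varepsilon\rceil$, the rest of the proof already gives time $f(d,\varepsilon)n^{O(1)}$.
2. Taking $\varepsilon=1/(\ell+1)$ decides whether $\mathrm{opt}(G)\ge\ell$. So the exact $2^{O(2^d\ell)}n^{O(1)}$ bound of [3], an ingredient there, is a corollary here.
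3. Tree-depth is at most vertex integrity, so Theorem 1 also gives an efficient scheme for that parameter. We do not reprove the separate running-time bounds of [3] for other parameters, or its XNLP-completeness theorem.

## 3. Supplement: the two limits of the theorem

This section is independent of the proof above. Lampis and Vasilakis show that their scheme cannot be extended to pathwidth and cannot be made exact. Both results follow from one short reduction. Its hubs and cycle gadget come from [2, 3]. The grid encoding of Clique, which underlies Marx's Grid Tiling problem (see [1, Chapter 14]), replaces the recursive copy gadgets of [3].

> **Theorem 4** ([3, §§4 and 6]). Let $f$ be any computable function, and write pw and fvs for pathwidth and feedback vertex number.
>
> (a) Under the Parameterized Inapproximability Hypothesis (PIH), for some absolute constant $c<1$ there is no $c$-approximation in time $f(\mathrm{pw},\mathrm{fvs})n^{O(1)}$.
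>
> (b) Under the Exponential Time Hypothesis (ETH), there is no exact algorithm with running time $f(\mathrm{td})n^{o(\mathrm{td})}$.

A *binary CSP* consists of a simple graph $(X,E)$ of variables, a domain $[D]$ with $D\ge2$, and a set of allowed pairs of values for each edge. We start from the same hardness statements as [3].

- Under PIH, there is a $\delta>0$ such that no $f(|X|)D^{O(1)}$-time algorithm distinguishes satisfiable instances from those in which every assignment violates more than $\delta|E|$ edges. This holds even when all degrees lie in $\{1,2,3\}$ [4, Lemma 4.4].
- Under ETH, $k$-Clique has no $f(k)n^{o(k)}$-time algorithm [1, Chapter 14].

**Selectors.** A *selector of value $s$* is an instance with optimum $s$ and disjoint four-vertex sets $W_1,\dots,W_D$ such that:

- each $W_a$ is avoided by some optimal packing;
- every optimal packing completely covers at least $D-1$ of these sets.

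We use two selectors.

*The cycle, with $s=2$.* Place $t_0,\dots,t_{2D-1}$ around a cycle, with a gap of four further vertices between consecutive ones. For $a\in[D]$, let $W_a$ be the gap between $t_a$ and $t_{a+1}$. The demands are $\{t_i,t_{i+D-1}\}$, with indices modulo $2D$. A demand path contains either $D$ or $D+2$ of the $t_i$. So the optimal packings are exactly the pairs of arcs left by removing two opposite gaps. Exactly one of those gaps is some $W_a$.

*The spider, with $s=D$.* Attach $D$ five-vertex legs to a centre. Leg $a$ consists of a vertex $z_a$ followed by $W_a$. The demands pair each $z_a$ with the centre and with the far end of its leg. In an optimal packing each $z_a$ starts a path. At most one of these paths, which can be any one, goes to the centre. The others cover their legs.

**The reduction.** Take a CSP of maximum degree at most four, and give each variable $x$ its own copy $S_x$ of a selector. In each set $W_a$ of $S_x$, reserve a distinct vertex $w(x,a,e)$ for each edge $e$ at $x$.

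For each edge $e=xy$, add a *hub* $h_e$ adjacent to all vertices $w(x,a,e)$ and $w(y,b,e)$. Add the demand $\{w(x,a,e),w(y,b,e)\}$ for each allowed pair $(a,b)$. Put $U=s|X|+|E|$.

**Claim.** *A satisfying assignment gives a packing of size $U$. A packing of size $U-\lambda$ gives an assignment that violates at most $4\lambda$ edges.*

*Proof.* For the first part, pack each selector optimally while avoiding the set of its assigned value. Then route a three-vertex path through each hub.

For the second part, call a variable $x$ *bad* if fewer than $s$ paths lie inside $S_x$. Call an edge $e$ *bad* if no path has $h_e$ as its only hub. Suppose there are $\beta$ bad variables and $\mu$ bad edges. At most $s|X|-\beta$ paths avoid all hubs, and at most $(|E|-\mu)+\mu/2$ paths contain one. Hence $\lambda\ge\beta+\mu/2$.

Give each good variable $x$ a value $a_x$ such that the paths inside $S_x$ cover every $W_a$ with $a\ne a_x$. Assign the bad variables arbitrarily.

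Suppose that $x$, $y$ and $e=xy$ are all good. The only neighbours of $h_e$ available to its path are $w(x,a_x,e)$ and $w(y,a_y,e)$. The path uses both, since $h_e$ belongs to no demand. It has no other hub, so its ends lie in $S_x$ and $S_y$ and form one of the demands added for $e$. These ends are available neighbours of $h_e$, so $(a_x,a_y)$ is allowed. Thus at most $4\beta+\mu\le4\lambda$ edges are violated. ∎

*Proof of Theorem 4(a).* Use cycles. Deleting all hubs and one vertex per cycle leaves disjoint paths, so pw and fvs are $O(|X|)$. Also $U=2|X|+|E|\le5|E|$. By the claim, the two PIH cases give $\mathrm{opt}\ge U$ and $\mathrm{opt}<(1-\delta/20)U$ respectively. ∎

*Proof of Theorem 4(b).* Encode $k$-Clique, for $k\ge2$, as a CSP on the $k\times k$ grid. Variable $(i,j)$ takes a pair $(u,v)$ of vertices, which must be equal if $i=j$ and adjacent otherwise. Include these conditions in the incident edge constraints. Neighbours in a row must agree on $u$, and neighbours in a column must agree on $v$. This CSP is satisfiable exactly when there is a $k$-clique.

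Use spiders. By the claim, a $k$-clique exists if and only if $\mathrm{opt}\ge U$. Deleting at most $2^{p+1}$ hubs splits a subgrid with sides at most $2^p$ into subgrids with sides at most $2^{p-1}$. A spider has tree-depth at most four. Summing the geometric series gives $\mathrm{td}=O(k)$, and the bound follows. ∎
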